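\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\FF}{\mathbb F}
\newcommand{\T}{\mathsf T}
\newcommand{\e}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

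\begin{document}

\title{Horocycle orbit closures in nilpotent covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a regular cover of a closed hyperbolic surface whose deck group is virtually nilpotent of class at most two. We show that the closure of a non-dense horocycle is either a countable union of horocycles or lies between two horoballs. In particular, every horocycle orbit closure has integer Hausdorff dimension. This extends the dichotomy of Farre, Landesberg and Minsky for $\Z$-covers. The bound on the class is optimal: the dichotomy fails in a nilpotent cover of class three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every horocycle on a closed hyperbolic surface is dense, by a theorem of Hedlund \cite{Hedlund}. On an infinite regular cover of such a surface this is no longer true. The invariant Radon measures of the horocycle flow on these covers were classified by Ledrappier and Sarig \cite{LS}, but orbit closures have come into view only recently.

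Farre, Landesberg and Minsky \cite{FLM1,FLM2} described all orbit closures when the deck group is $\Z$. They found that the closure of a non-dense horocycle is either a countable union of horocycles or a two-dimensional set containing a geodesic ray, according to whether a certain lamination on the base is a multi-curve. With Dal'bo \cite{DFLM} they later built geometrically infinite surfaces carrying orbit closures of any dimension between $1$ and $2$. The dichotomy thus depends on the symmetry of the surface, and one may ask how much commutativity it requires.

In this paper we determine the exact nilpotency class up to which it holds. The main features are the following.

\begin{itemize}
\item \emph{Integer Hausdorff dimension:} if the deck group is virtually nilpotent of class at most two, for instance a Heisenberg group, then every orbit closure has dimension $1$, $2$ or $3$.
\item \emph{Horoballs:} in such a cover, a non-maximal orbit closure with uncountably many horocycles lies between two horoballs of one Busemann function. It equals the outer one whenever the geodesic ray accumulates on an infinite minimal lamination.
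\item \emph{Failure in class three:} there is a cover of class three with an orbit closure that contains uncountably many horocycles but no geodesic segment.
\end{itemize}

\subsection{Main results}
Let $G=\PSL_2(\R)$, let $\Sigma_0=\Gamma_0\backslash\HH$ be a closed oriented hyperbolic surface, and let $\Sigma=\Gamma\backslash\HH$ be a regular cover with $\Gamma\ne1$ and deck group $D=\Gamma_0/\Gamma$. We identify $\T^1\Sigma$ with $\Gamma\backslash G$. The geodesic flow is right multiplication by $A=\{a_t=\diag(e^{t/2},e^{-t/2})\}$, and the stable horocycle of $x$ is $xN$, where $N$ is the upper unipotent group. We write $x(t)\in\Sigma$ for the base point of $xa_t$, and $\omega(x)$ for the $\omega$-limit set of the projection of $xa_t$ to $\T^1\Sigma_0$.

A point $x$ is \emph{quasi-minimizing} if $t-d(x(0),x(t))$ is bounded for $t\geq0$. The horocycle $xN$ is dense exactly when $x$ is not quasi-minimizing \cite{Eberlein,Dalbo}. A quasi-minimizing point has a Busemann function on $\Sigma$, which in turn defines a function on $\T^1\Sigma$:
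\[
\tau_x(p)=\lim_{t\to\infty}\bigl(t-d(p,x(t))\bigr),\qquad
\beta_x(y)=\lim_{t\to\infty}\bigl(\tau_x(y(t))-t\bigr)\in[-\infty,\infty).
\]
Following \cite{FLM2}, we call the sets $\{\beta_x\ge r\}$ \emph{horoballs}.

The role of the stretch lamination of a $\Z$-cover will be played by a set depending on $x$. A \emph{returning sequence} is a sequence $x_n\in xN$ converging to a point $xa_s$. A vector $z\in\T^1\Sigma_0$ is \emph{frequent} for this sequence if, for every neighborhood of $z$, the time that the projection of the ray $\{x_na_t\}_{t\geq 0}$ spends in it has $\limsup$ equal to $\infty$ as $n\to\infty$. Let $\lambda(x)$ be the closure of the set of vectors that are frequent for some returning sequence. The constant sequence shows that $\omega(x)\subset\lambda(x)$.

\begin{theorem}\label{thm:main}
Suppose that $D$ has a finite index subgroup that is nilpotent of class at most two. For every quasi-minimizing $x\in\T^1\Sigma$, exactly one of the following holds.
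\begin{enumerate}[label=(\alph*)]
\item $\lambda(x)$ is a finite union of closed orbits. Then $\overline{xN}$ is a countable union of horocycles and has Hausdorff dimension $1$.
\item $\lambda(x)$ is not a finite union of closed orbits. Then $\overline{xN}$ has Hausdorff dimension $2$, and for some $\rho\ge0$,
\[
\{\beta_x\ge\rho\}\ \subset\ \overline{xN}\ \subset\ \{\beta_x\ge0\}.
\]
In particular $xa_t\in\overline{xN}$ for all $t\ge\rho$. If $\omega(x)$ contains a minimal set that is not a closed orbit, one can take $\rho=0$.
\end{enumerate}
Case (a) occurs only if the ray of $x$ is asymptotic to a closed geodesic of $\Sigma_0$.
\end{theorem}

\begin{corollary}\label{cor:integer}
If $D$ is virtually nilpotent of class at most two, then every horocycle orbit closure in $\T^1\Sigma$ has integer Hausdorff dimension.
\end{corollary}

It is natural to hope that Theorem \ref{thm:main} holds for all nilpotent covers. It does not.

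\begin{theorem}\label{thm:three}
There are a regular cover of a closed hyperbolic surface of genus two, whose deck group is free nilpotent of rank two and class three, and a quasi-minimizing point $x$ with the following properties.
\begin{enumerate}
\item $\omega(x)$ is a minimal lamination with uncountably many leaves.
\item $\overline{xN}$ contains uncountably many horocycles.
\item $\overline{xN}$ has Hausdorff dimension $1$. In particular it contains no segment of an $A$-orbit.
\end{enumerate}
\end{theorem}

\begin{remarks*}\;
\begin{enumerate}[leftmargin=*]
\item For $D=\Z$, the set $\lambda(x)$ is the oriented stretch lamination of \c{}\!\cite{FLM2}; see Remark \ref{rmk:Z}. So Theorem \ref{thm:main} and Corollary \ref{cor:integer} contain the statements about orbit closures in \cite[Theorem 1.1 and Corollary 1.2]{FLM2}.
\item By Gromov's polynomial growth theorem and the Bass--Guivarc'h formula, Theorem \ref{thm:main} applies to every regular cover in which balls of radius $r$ have area $O(r^6)$.
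\item Two questions are left open. When $\rho>0$ we do not describe the part of $\overline{xN}$ between the two horoballs, as \cite{FLM2} does for $\Z$-covers. We also do not know whether Corollary \ref{cor:integer} holds in class three and higher, since the closure in Theorem \ref{thm:three} has integer dimension.
\end{enumerate}
\end{remarks*}

\subsection{About the proof}
As in \cite{FLM2}, we study the \emph{recurrence semigroup}
\[
\ZZ_x=\{s: xa_s\in\overline{xN}\}.
\]
Its elements measure the time lost by detours that leave the ray of $x$ far out and rejoin it later. In a $\Z$-cover a detour can always rejoin the ray at bounded cost. In a nilpotent cover, rearranging a path moves its endpoint by a central element that may be very large, and our work consists in controlling this error.

\subsection*{Central corrections}
In class two the error is bilinear. We show that boundedly many insertions in a path cancel any error linear in a vector from the convex hull of the path's homology classes (Lemma \ref{lem:correct}). Cutting a path into boundedly many pieces for a similar purpose goes back to Burago \cite{Burago} and, in two-step groups, to Stoll \cite{Stoll}. The lemma implies that $\omega(x)$ is a lamination, with no tight map given in advance.

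\subsection*{Small detours}
Near an infinite minimal lamination we insert and delete one loop at four places, chosen so that the central errors cancel exactly. This takes the place of the chain proximality theory of \cite{FLM2}. Near spiraling leaves we shorten many windings around a closed leaf, control the error by Carath\'eodory's theorem, and finish with a Baire category argument.

\subsection*{Rigidity in class three}
In class three the deck group records the total squared distance of a lattice path from a line, and a Sturmian path minimizes this quantity. Hence a detour can afford only few small modifications. This extremality of straight paths is familiar from abnormal geodesics, and has been used in Cayley graphs by Bodart \cite{Bodart} and Bodart--Tashiro \cite{BT}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts valid in all regular covers. Section \ref{sec:correct} treats central corrections, and \S\ref{sec:rays} produces rays in $\ZZ_x$. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and Theorem \ref{thm:three} in \S\ref{sec:three}.

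\section{Preliminaries}\label{sec:prelim}

Throughout, $x$ is quasi-minimizing. After conjugating $\Gamma_0$ we assume that $x$ is the identity coset, and we write $o=i\in\HH$. Vectors and matrices are taken up to sign. We put $\e=(1,0)^T$ and $\Pi=\e\e^T$, so that $e^{-t/2}a_t\to\Pi$ as $t\to\infty$.

\subsection{Horocycles as vectors}
The map $h\mapsto h\e$ identifies $G/N$ with the nonzero vectors. Let $\cO=\overline{\Gamma\e}$. Then $\Gamma h\in\overline{xN}$ if and only if $h\e\in\cO$. Locally $\overline{xN}$ is the product of a piece of $\cO$ with an interval, so
\begin{equation}\label{eq:dim}
\dim\overline{xN}=1+\dim\cO .
\end{equation}
The Busemann function is
\[
\tau_x(\Gamma ho)=\sup_{\gamma\in\Gamma}\bigl(-2\log|h^{-1}\gamma\e|\bigr),
\]
and being quasi-minimizing means that $0\notin\cO$. In particular all points of $\overline{xN}$ are quasi-minimizing. We have $s\in\ZZ_x$ if and only if $e^{s/2}\cO\subset\cO$, so $\ZZ_x$ is a closed sub-semigroup of $[0,\infty)$.

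The next lemma is essentially contained in the work of Dal'bo, Peign\'e and Sambusetti on Busemann functions \cite{DPS}.

\begin{lemma}\label{lem:busemann}
We have $\beta_x^{-1}(\ZZ_x)\subset\overline{xN}\subset\{\beta_x\ge0\}$.
\end{lemma}

\begin{proof}
The function $\beta_x$ is $N$-invariant and satisfies $\beta_x(ya_s)=\beta_x(y)+s$ and $\beta_x(x)=0$. It is a decreasing limit of continuous functions, hence upper semi-continuous. This gives the second inclusion.

For the first, it suffices to show that $y=\Gamma h$ lies in $\overline{xN}$ when $\beta_x(y)=0$. Choose $\gamma_t\in\Gamma$ attaining $\tau_x(y(t))$ up to $o(1)$, and write $h^{-1}\gamma_t\e=(\xi_t,\eta_t)$. Then $e^{-t}\xi_t^2+e^t\eta_t^2=e^{-t}(1+o(1))$, so $\eta_t\to0$ and $\limsup\xi_t^2\le1$. For fixed $r$ we have $e^{-r}\xi_t^2+e^r\eta_t^2\ge e^{-\tau_x(y(r))}$. Hence $\liminf\xi_t^2\ge e^{r-\tau_x(y(r))}$, and this bound tends to $1$ as $r\to\infty$. Thus $\gamma_t\e\to h\e$.
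\end{proof}

\subsection{Slack}\label{subsec:slack}
Let $\varphi:\Gamma_0\to\R$ be a homomorphism with $\varphi(\gamma)\le d(o,\gamma o)$ for all $\gamma$. The function $\tau(p)=\sup_{\gamma\in\Gamma_0}(\varphi(\gamma)-d(p,\gamma o))$ on $\HH$ is $1$-Lipschitz and satisfies $\tau(\gamma p)=\tau(p)+\varphi(\gamma)$.

Given any function $\tau$ with these two properties, the \emph{slack} of a path is its length minus the increase of $\tau$ along it \cite{FLM2}. An oriented line is \emph{calibrated} if it has zero slack. Two calibrated lines that meet must coincide, since otherwise cutting a corner would give negative slack. The calibrated lines therefore project to an \emph{oriented lamination}, by which we mean a closed $A$-invariant subset of $\T^1\Sigma_0$ whose vectors have distinct base points.

We use the structure theorem for laminations \cite[\S I.4.2]{CEG}: a lamination on a closed surface consists of finitely many minimal sublaminations and finitely many isolated leaves, each end of which spirals onto one of the minimal pieces.

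\subsection{Products of matrices}
Suppose that $M$ is fixed, that matrices $U_1,\dots,U_M$ converge to $U_1^\infty,\dots,U_M^\infty$, and that the gaps between times $t_1<\dots<t_M$ tend to infinity. Since $e^{-t/2}a_t\to\Pi$,
\begin{equation}\label{eq:product}
\Bigl(\prod_{i=1}^M a_{t_i}U_ia_{-t_i}\Bigr)\e=\Bigl(\prod_{i=1}^M(U_i^\infty)_{11}+o(1),\ O(e^{-t_1})\Bigr)^T.
\end{equation}
We also need a version with an unbounded number of factors.

\begin{lemma}\label{lem:long}
Let $X=a_{T_1}F_1a_{T_2}\cdots F_{K-1}a_{T_K}$, where the $F_i$ belong to a fixed finite set of matrices with nonzero entries and $K$ may vary. If $\min T_i\to\infty$ and $\sum e^{-T_i}$ stays bounded, then
\[
X=\Lambda\exp\Bigl(\sum_{1<i<K}\kappa_ie^{-T_i}\Bigr)\bigl(\Pi+o(1)\bigr),
\]
where
\[
\Lambda=e^{\sum T_i/2}\prod(F_i)_{11},\qquad
\kappa_i=\frac{(F_{i-1})_{12}(F_i)_{21}}{(F_{i-1})_{11}(F_i)_{11}}\neq0.
\]
\end{lemma}

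\begin{proof}
Apply the factors from right to left to either of the vectors $(1,\pm1)^T$. By induction, the slope of the vector is $O(e^{-T_i})$ once $a_{T_i}$ has been applied. For $i<K$ it is more precisely $e^{-T_i}\bigl((F_i)_{21}/(F_i)_{11}+o(1)\bigr)$. So for $1<i<K$ the next factor $F_{i-1}$ multiplies the first coordinate by $(F_{i-1})_{11}(1+\kappa_ie^{-T_i}+o(e^{-T_i}))$. All errors are uniform in $i$.
\end{proof}

\subsection{Frequent vectors}
We represent a returning sequence by elements $h_n\in\Gamma N$ with $h_n\to a_s$, and call $s\in\ZZ_x$ its \emph{shift}. Its set $\cL$ of frequent vectors is closed and $A$-invariant. By compactness of $\T^1\Sigma_0$:
\begin{equation}\label{eq:outside}
\parbox{0.8\linewidth}{for each neighborhood of $\cL$, the time spent outside it by the ray $\{\Gamma_0h_na_t\}_{t\ge0}$ is bounded uniformly for large $n$.}
\end{equation}

The following variant of the geometric limit argument in \cite[\S7]{FLM1} repeats one detour many times.

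\begin{lemma}\label{lem:insert}
Let $\Gamma_0k$ be frequent for a returning sequence with shift $s$. Let $\gamma\in\Gamma$ and $U=k^{-1}\gamma k$. Then $U_{11}\neq0$, and $s+2M\log|U_{11}|\in\ZZ_x$ for every $M\ge1$.
\end{lemma}

\begin{proof}
Along a subsequence of $n$ there are times $t_1<\dots<t_M$ and elements $\delta_i\in\Gamma_0$ such that $\delta_ik=h_na_{t_i}E_i$, where $E_i\to1$ and both $t_1$ and the gaps tend to infinity. The element $\gamma'=\prod\delta_i\gamma\delta_i^{-1}$ lies in $\Gamma$, by normality, and
\[
h_n^{-1}\gamma'h_n=\prod a_{t_i}E_iUE_i^{-1}a_{-t_i}.
\]
By \eqref{eq:product}, the vectors $\gamma'h_n\e\in\Gamma\e$ converge to $U_{11}^Me^{s/2}\e$. This limit is nonzero because $0\notin\cO$.
\end{proof}

\section{Central corrections}\label{sec:correct}

In \S\S\ref{sec:correct}--\ref{sec:proof} we assume the hypothesis of Theorem \ref{thm:main}. Replacing $\Sigma_0$ by a finite cover does not affect the statement, so we assume that $D$ is torsion-free and nilpotent of class at most two.

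Let $C$ be the set of elements of $D$ with a nontrivial power in $[D,D]$. It is a central free abelian subgroup, and $D/C\cong\Z^d$. We write $[\gamma]\in\Z^d$ for the class of $\gamma\in\Gamma_0$. The commutator defines an alternating bilinear map
\[
\langle\cdot,\cdot\rangle:\R^d\times\R^d\to C\otimes\R,
\]
and we fix norms on both spaces. We recall that an element $z\in C$ has word length $O(\sqrt{|z|})$ in $D$.

Fix a finite symmetric generating set $\cS$ of $\Gamma_0$, to be enlarged when convenient. We require it to contain elements $b_1,\dots,b_d$ whose classes form a basis of $\Z^d$. For a word $W$ over $\cS$, let $B(W)\subset\R^d$ be the convex hull of the vectors $\pm[W']$, where $W'$ ranges over the subwords of $W$.

\begin{lemma}\label{lem:correct}
For every $R\geq1$ there is $m$ with the following property. Let $W$ be a word, let $q_1,\dots,q_d\in R\cdot B(W)$, and let $z\in C$ satisfy $|z-\sum\langle[b_i],q_i\rangle|\le R$. Then inserting at most $m$ letters into $W$ yields a word that represents $zW$ in $D$.
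\end{lemma}

\begin{proof}
In this proof ``bounded'' means bounded independently of $W$. Let $p$ be the polygonal path through the classes of the prefixes of $W$, and let $\Delta=\{p(t)-p(t')\}$. The set $\Delta$ is compact, symmetric and path connected, and it contains $0$. Choose a basis $v_1,\dots,v_r\in\Delta$ of its span that has maximal volume. By Cramer's rule, $\Delta$ and $B(W)$ lie in $Q=\sum[-1,1]v_j$.

Choose paths $\pi_j:[0,1]\to\Delta$ from $0$ to $v_j$, and extend them to $\R$ by $\pi_j(t+1)=\pi_j(t)+v_j$. Then $\sum_j(\pi_j(t_j)-t_jv_j)\in2dQ$ for all $(t_j)\in\R^r$. By Brouwer's fixed point theorem, every $q\in RQ$ equals $\sum\pi_j(t_j)$ for some $|t_j|\le R+2d$. Thus each $q_i$ is a sum of boundedly many elements of $\Delta$. Up to a bounded error, it is a sum of boundedly many vectors $\pm[W']$.

Replacing a subword $W'$ by $b_i^{\pm1}W'b_i^{\mp1}$ multiplies the image of $W$ in $D$ by the central element $\pm\langle[b_i],[W']\rangle$. Do this for each of the subwords just found. Earlier insertions change the classes of later subwords only by bounded amounts. So the result represents $z'W$ with $z'-z$ bounded, and inserting one more word of bounded length removes the difference.
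\end{proof}

\begin{prop}\label{prop:lamination}
The set $\omega(x)$ is an oriented lamination.
\end{prop}

\begin{proof}
Choose $\gamma_j\in\Gamma_0$ with $\gamma_jo$ at bounded distance from $a_jo$, and enlarge $\cS$ to contain all the $\gamma_{j-1}^{-1}\gamma_j$. These letters form an infinite word that tracks the ray of $x$. An insertion of $m$ letters into it is realized by lengthening the ray by $O(m)$.

Let $B$ be the closed convex hull of the vectors $\pm[W']$, over all subwords $W'$, and let $V$ be the largest linear subspace contained in $B$. Since $B$ is closed, convex and symmetric, it lies within bounded distance of $V$. Discarding a finite prefix changes $B$ by a bounded amount, and so does not change $V$.

Suppose that distinct vectors $z,z'\in\omega(x)$ have the same base point. Choose times $t_0<t_1<\cdots$, at least $1$ apart, at which the projected ray is alternately close to $z$ and to $z'$, with summable errors. Closing up the segment $[t_{j-1},t_j]$ gives a loop $w_j$ at the common base point. Exchange $w_j$ and $w_{j+1}$ for $j=2,6,\dots,4M-2$. Each exchange creates a corner at which the path arrives in one of the directions $z,z'$ and leaves in the other. Cutting these corners shortens the path by at least $\eta M-O(1)$, where $\eta>0$ does not depend on $M$.

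The exchanges alter the class of the path in $D$ by a sum $\zeta\in C$ of $M$ terms $\pm\langle[w_j],[w_{j+1}]\rangle$. Each $[w_j]$ lies within bounded distance of $V$. By bilinearity,
\[
-\zeta=\sum_{i=1}^d\langle[b_i],q_i\rangle+O(M),\qquad q_i\in V.
\]
Choose a subword $W$, located after the exchanges, so long that each $q_i$ is within distance $1$ of $B(W)$. By Lemma \ref{lem:correct}, inserting $O(1)$ letters in $W$ reduces the central error to $O(M)$. Inserting $O(\sqrt M)$ more letters removes it.

We obtain a path in $\Sigma$ joining two points of the ray of $x$ that is shorter than the ray by $\eta M-O(\sqrt M)$. For large $M$ this is impossible, because $x$ is quasi-minimizing.
\end{proof}

\begin{corollary}\label{cor:upper}
We have $\dim\overline{xN}\le2$.
\end{corollary}

\begin{proof}
Birman and Series \cite{BS} showed that the arcs of length at most $L$ of complete simple geodesics have only polynomially many cutting sequences. Given a quasi-minimizing ray lifted to $\HH$, choose points $o_j\in\Gamma_0o$ at bounded distance from its positions at the times $jL$. By Proposition \ref{prop:lamination}, for large $j$ the ray stays close to a simple geodesic between times $jL$ and $(j+1)L$. So $o_j$ determines $o_{j+1}$ up to $P(L)$ choices, for a polynomial $P$. The point $o_j$ determines the endpoint of the ray up to $O(e^{-jL})$.

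The endpoints of quasi-minimizing rays therefore form a countable union of sets of dimension at most $L^{-1}\log P(L)$. Letting $L\to\infty$, they form a set of dimension $0$. Hence $\dim\cO\le1$, and \eqref{eq:dim} applies.
\end{proof}

If $\omega(x)$ is a closed orbit, then $xN$ contains a point that projects into it. Replacing $x$ by this point changes none of $\overline{xN}$, $\beta_x$, $\ZZ_x$ and $\lambda(x)$. We may then assume that the stabilizer of $\infty$ in $\Gamma_0$ is generated by $c_0=a_{\ell_0}$ with $\ell_0>0$. We refer to this as the \emph{periodic case}.

\begin{prop}\label{prop:periodic}
In the periodic case there is a homomorphism $\varphi$ as in \S\ref{subsec:slack}, vanishing on $\Gamma$, such that $\varphi(c_0)=\ell_0$ and every leaf of $\lambda(x)$ is calibrated. In particular, $\lambda(x)$ is an oriented lamination.
\end{prop}

\begin{proof}
Consider the stable norm $\|q\|=\lim_n\frac1n\min\{d(o,\gamma o):[\gamma]=nq\}$ on $\Z^d$, extended to $\R^d$. Suppose that $\|[c_0]\|<\ell_0$. Then some $\gamma$ has $[\gamma]=j[c_0]$ and $d(o,\gamma o)<j\ell_0$. In $D$ we have $\gamma=c_0^jz$ with $z\in C$, so $c_0^{jm}=\gamma^mz^{-m}$. Therefore
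\[
d\bigl(x(0),x(jm\ell_0)\bigr)\le m\,d(o,\gamma o)+O(\sqrt m),
\]
which is impossible for large $m$. So $\|[c_0]\|=\ell_0$. Let $\varphi$ be a linear functional of dual norm $1$ with $\varphi([c_0])=\ell_0$. The axis of $c_0$ is then calibrated.

Let $h_n\in\gamma_nN$, with $\gamma_n\in\Gamma$, be a returning sequence. The ray $h_na_to$ is asymptotic to $\gamma_na_to$, and $\varphi(\gamma_n)=0$. So its slack is $\tau(h_no)-\tau(o)$, which is bounded. If the line through a frequent vector had a segment of positive slack, these rays would follow it unboundedly often and would have unbounded slack.
\end{proof}

\section{Rays in the recurrence semigroup}\label{sec:rays}

In this section $\cL$ is the set of frequent vectors of a returning sequence $h_n$ with shift $s$.

\subsection{Infinite minimal sets}

\begin{prop}\label{prop:minimal}
If $\cL$ contains a minimal set that is not a closed orbit, then $[s,\infty)\subset\ZZ_x$.
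\end{prop}

\begin{proof}
Let $\Gamma_0k$ be a point of this minimal set. No nontrivial element of $\Gamma_0$ fixes an endpoint of the line $kAo$, since otherwise the minimal set would contain a closed orbit.

By recurrence there is $u\in\Gamma_0\setminus\{1\}$ with $U=k^{-1}uk=a_TE$, where $E$ is as close to the identity as we wish. Then $U_{12}U_{21}=E_{12}E_{21}$ is small. It is nonzero by the previous paragraph.

By minimality, the returns of the orbit of $\Gamma_0k$ to any given neighborhood of $\Gamma_0k$ have bounded gaps. So we can choose return times $t_j\to\infty$, whose gaps are large but bounded, and elements $\delta_j\in\Gamma_0$ with $\delta_jk=ka_{t_j}E_j$ and $E_j$ close to the identity. The differences $[\delta_{j+1}]-[\delta_j]$ take finitely many values. After relabeling, we find four of these times $t_1<t_2<t_3<t_4$ with
\[
[\delta_1]-[\delta_2]-[\delta_3]+[\delta_4]=0.
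\]
Put $u_j=\delta_ju\delta_j^{-1}$ and $\gamma=u_1u_2^{-1}u_3^{-1}u_4$. In $D$, the element $u_j$ is the product of $u$ with the central element $\langle[\delta_j],[u]\rangle$. Hence $\gamma\in\Gamma$.

We have $k^{-1}u_jk=a_{t_j}E_jUE_j^{-1}a_{-t_j}$. Keep $u$ fixed, and let the gaps tend to infinity and the $E_j$ to the identity. By \eqref{eq:product},
\[
(k^{-1}\gamma k)_{11}\longrightarrow(U_{11}U_{22})^2=(1+U_{12}U_{21})^2 .
\]
Thus $\sigma=2\log|(k^{-1}\gamma k)_{11}|$ can be made nonzero and arbitrarily small. By Lemma \ref{lem:insert}, $s+M\sigma\in\ZZ_x$ for all $M\geq1$. This forces $\sigma>0$, and the proposition follows because $\ZZ_x$ is closed.
\end{proof}

\subsection{Spiraling leaves}

\begin{prop}\label{prop:spiral}
Suppose that $\cL$ is an oriented lamination whose minimal sets are all closed orbits, and that $\cL$ has a non-closed leaf. Then $\ZZ_x$ contains a ray.
\end{prop}

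\begin{proof}
The lamination $\cL$ has finitely many leaves. For each closed leaf, choose $c\in\Gamma_0$ representing it and $k_c\in G$ with $k_c^{-1}ck_c=a_{\ell(c)}$. For each non-closed leaf, spiraling from $c$ to $c'$, choose $f\in\Gamma_0$ such that a lift of the leaf runs from $k_c0$ to $fk_{c'}\infty$. The axes of $c$ and $fc'f^{-1}$ are distinct, so they share no endpoint. Hence all entries of $F=k_c^{-1}fk_{c'}$ are nonzero. Add the elements $c$ and $f$ to $\cS$.

\medskip\noindent\emph{Step 1: a long window.}
A geodesic that stays in a small neighborhood of $\cL$ alternates between long windings around closed leaves and passages along non-closed leaves. By \eqref{eq:outside}, our rays leave such a neighborhood boundedly many times. On the other hand, they pass along a non-closed leaf unboundedly often.

So for any $K$ and $N_0$ there are arbitrarily large $n$ for which a segment of the ray of $h_n$ is described by a word
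\[
W=c_1^{N_1}f_1c_2^{N_2}\cdots f_{K-1}c_K^{N_K},\qquad N_i\ge N_0 .
\]
We call the powers $c_i^{N_i}$ \emph{runs}. We start and end the segment in the middle of a long winding, so that for some $\alpha\in\Gamma_0$,
\begin{equation}\label{eq:window}
\alpha k_{c_1}=h_na_TE,\qquad \alpha Wk_{c_K}=h_na_{T'}E',
\end{equation}
where $0\le T<T'$ and $E,E'$ are within $1/N_0$ of the identity.

Fix $t>0$, and let $m\to\infty$ be an integer parameter. Choose $K$ so large that some triple $(f_{i-1},c_i,f_i)$ must occur at least $te^{m\max\ell(c)}$ times. Then choose $N_0>m$ so large that $\sum e^{-N_i\ell(c_i)}<1/m$, and choose $n>m$. Along a subsequence of $m$, the triple is a fixed triple $(f,c,f')$. Let $\kappa\neq0$ be the corresponding constant from Lemma \ref{lem:long}. Let $J$ be a set of $\lfloor te^{m\ell(c)}\rfloor$ indices at which the triple occurs.

\medskip\noindent\emph{Step 2: shortening the runs.}
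For $i\in J$, let $p_i\in\Z^d$ be the class of the prefix of $W$ preceding the $i$-th run. By Carath\'eodory's theorem there are real numbers $\nu_i\ge0$, at most $d+1$ of them nonzero, with
\[
\sum_{J}\nu_i=\sum_J(N_i-m),\qquad\sum_J\nu_ip_i=\sum_J(N_i-m)p_i .
\]
Round each $\nu_i$ up or down to an integer $\nu_i'$, preserving the sum. Let $W'$ be obtained from $W$ by replacing $N_i$ with $m+\nu_i'$ for all $i\in J$. The total exponent of $c$ is unchanged. So in $D$ the words $W'$ and $W$ differ by the central element
\[
\Bigl\langle\sum_J(m+\nu_i'-N_i)p_i,\,[c]\Bigr\rangle=\Bigl\langle\sum_J(\nu_i'-\nu_i)p_i,\,[c]\Bigr\rangle .
\]
The coefficients $\nu_i'-\nu_i$ have sum zero and size at most $1$, and at most $d+1$ of them are nonzero. Let $W''$ be $W'$ with its first and last runs removed. Modulo $[c]$, each difference $p_i-p_j$ is, up to sign, the class of a subword of $W''$. So the central element equals $\langle q,[c]\rangle$ with $q\in(d+1)B(W'')$.

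By Lemma \ref{lem:correct}, inserting $O(1)$ letters into $W''$ turns $W'$ into a word $W^*$ that equals $W$ in $D$.

\medskip\noindent\emph{Step 3: passing to the limit.}
Put $X=k_{c_1}^{-1}Wk_{c_K}$ and $X^*=k_{c_1}^{-1}W^*k_{c_K}$. Lemma \ref{lem:long}, with $T_i=N_i\ell(c_i)$, gives $X=\Lambda(\Pi+o(1))$.

The inserted letters cut boundedly many runs of $W'$ into parts. Pass to a subsequence along which the length of each part is constant or tends to infinity. Merge the inserted letters with the adjacent constant parts and adjacent letters $f_i$. After passing to a further subsequence, $W^*$ consists of a fixed number of fixed elements of $\Gamma_0$, separated by words to which Lemma \ref{lem:long} applies.

All but $O(1)$ of the runs indexed by $J$ are uncut and have exponent exactly $m$. Together they contribute $\kappa t+o(1)$ to the exponential factors in that lemma. All other runs contribute $o(1)$ in total. Each $c_i$ has the same total exponent in $W$ and $W'$, so multiplying the pieces gives
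\[
X^*=\Lambda\bigl(\mu e^{\kappa t}\,\Pi+o(1)\bigr).
\]
Here $\mu$ is a finite product of numbers of the forms $(k_{c'}^{-1}\gamma k_{c''})_{11}$ with $\gamma\in\Gamma_0$, $1/F_{11}$, and $e^{-\ell(c')/2}$. In particular, $\mu$ belongs to a countable set that does not depend on $t$.

Let $v=(\alpha Wk_{c_K})^{-1}h_n\e$. By \eqref{eq:window}, the direction of $v$ tends to that of $\e$. So $X^*v=\mu e^{\kappa t}Xv+o(|Xv|)$. The element $\gamma=\alpha W^*W^{-1}\alpha^{-1}$ lies in $\Gamma$, and
\[
h_n\e=h_na_TE\,Xv,\qquad\gamma h_n\e=h_na_TE\,X^*v .
\]
The first equation gives $|Xv|=O(e^{-T/2})$, while $\|h_na_TE\|=O(e^{T/2})$. Therefore $\gamma h_n\e\to\mu e^{\kappa t}e^{s/2}\e$. Since $0\notin\cO$ we have $\mu\ne0$, and
\begin{equation}\label{eq:baire}
s+2\kappa t+2\log|\mu|\in\ZZ_x .
\end{equation}

\medskip\noindent\emph{Step 4: category.}
Every $t>0$ satisfies \eqref{eq:baire} for one of countably many pairs $(\kappa,\mu)$. Each pair defines a closed set of $t$. By Baire's theorem, one of these sets contains an interval. As $\kappa\neq0$, the semigroup $\ZZ_x\subset[0,\infty)$ contains an interval, and hence a ray.
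\end{proof}

\section{Structure of horocycle orbit closures}\label{sec:proof}

It remains to treat the countable case. The argument adapts the geometric limit chains of \cite[\S4]{FLM2}.

\begin{prop}\label{prop:countable}
In the periodic case, if $\lambda(x)$ is a finite union of closed orbits, then $\cO$ is countable.
\end{prop}

\begin{proof}
Let $\gamma_n\in\Gamma$ with $\gamma_n\e\to v=(\xi,\eta)^T$. Then $c_0^n\gamma_nc_0^{-n}\e\to\xi\e$, so $\xi\ne0$. For large $n$, let $g_n$ be the lower triangular element of $\gamma_nN$. The sequence $g_n$ converges, and $c_0^ng_nc_0^{-n}$ is a returning sequence. In $\T^1\Sigma_0$, the ray of $g_n$ is a sub-ray of the ray of $c_0^ng_nc_0^{-n}$.

By \eqref{eq:outside}, the ray of $g_n$ spends bounded time outside any given neighborhood of $\lambda(x)$. So it consists of boundedly many segments of bounded length and boundedly many windings around the closed leaves of $\lambda(x)$. The last winding is infinite and follows $c_0$. Fix a representative in $\Gamma_0$ for each closed leaf. Along a subsequence,
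\[
\gamma_n=f_0c_1^{N_1}f_1\cdots c_K^{N_K}f_Kc_0^{N_0},
\]
where $K$, the elements $f_i\in\Gamma_0$ and the representatives $c_i$ are fixed, $N_0\in\Z$, and $N_i\to\infty$ for $1\le i\le K$.

Let $\varphi$ be given by Proposition \ref{prop:periodic}, and put $\hat\gamma=e^{-\varphi(\gamma)/2}\gamma$ for $\gamma\in\Gamma_0$. Then $\hat\gamma_n=\gamma_n$ and $\hat c_0\e=\e$. Each $c_i$ is calibrated, so $\varphi(c_i)$ is its translation length. Hence the powers of $\hat c_i$ converge to a rank one projection $\Pi_i$. It follows that
\[
v=\hat f_0\Pi_1\hat f_1\cdots\Pi_K\hat f_K\,\e,
\]
and there are only countably many such vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\lambda(x)$ is a finite union of closed orbits. Its connected invariant subset $\omega(x)$ is then a closed orbit, so we are in the periodic case. Proposition \ref{prop:countable} gives (a).

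Now suppose that $\lambda(x)$ is not such a union. We claim that some returning sequence has a frequent set which is an oriented lamination with a non-closed leaf. If $\omega(x)$ is not a closed orbit, the constant sequence works: $\omega(x)$ is a connected lamination by Proposition \ref{prop:lamination}, and a lamination has finitely many closed leaves. In the periodic case, all frequent sets lie in the lamination $\lambda(x)$ by Proposition \ref{prop:periodic}. If they all consisted of closed leaves, then so would $\lambda(x)$. This proves the claim.

By Propositions \ref{prop:minimal} and \ref{prop:spiral}, $\ZZ_x$ contains a ray $[\rho,\infty)$. If $\omega(x)$ contains a minimal set that is not a closed orbit, Proposition \ref{prop:minimal} applied to the constant sequence gives $\rho=0$. Lemma \ref{lem:busemann} gives the two inclusions in (b). Finally, $\cO$ contains a line segment, so $\dim\overline{xN}=2$ by \eqref{eq:dim} and Corollary \ref{cor:upper}.
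\end{proof}

Horocycles that are not quasi-minimizing are dense, so Corollary \ref{cor:integer} follows.

\begin{remark}\label{rmk:Z}
Let $D=\Z$, and let $\lambda_0$ be the stretch lamination of \cite{FLM2}, oriented towards the end through which $x$ exits. The rays of a returning sequence have bounded slack for a tight map with stretch locus $\lambda_0$, so $\lambda(x)\subset\lambda_0$. Conversely, $\lambda_0$ is chain recurrent and has finitely many minimal pieces, so each of its points lies on closed chains of arbitrarily small slack. A path can leave the ray of $x$ far out, run many times around such a chain, and rejoin the ray, with bounded total slack. Hence $\lambda(x)=\lambda_0$.
\end{remark}

\section{A cover of class three}\label{sec:three}

In this section we prove Theorem \ref{thm:three}.

\subsection{The cover and the ray}
Let $S$ be a hyperbolic one-holed torus with geodesic boundary, and let $\FF=\pi_1(S)$, with geometric basis $\sfa,\sfb$. Let $\Sigma_0$ be the double of $S$. The folding map $\Sigma_0\to S$ induces a surjection $\Gamma_0\to\FF$. Let $\Gamma$ be the preimage of $\FF_4$, where $\FF_1=\FF$ and $\FF_{i+1}=[\FF,\FF_i]$. Then $D=\FF/\FF_4$ is free nilpotent of class three.

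Two disjoint orthogeodesic arcs, dual to $\sfa$ and $\sfb$, cut $S$ into a right-angled octagon. Copies of this octagon tile $\HH$, and folding labels each tile by an element of $\FF$. A geodesic passes through a sequence of tiles; if it meets a vertex, we pass on either side. Each \emph{step} of this sequence either multiplies the label by one of $\sfa^{\pm1},\sfb^{\pm1}$, or crosses a lift of $\partial S$ and keeps the label. The list of steps is the \emph{cutting sequence}. We call the steps $\sfa$ and $\sfb$ \emph{regular}, and all others \emph{irregular}.

Let $\theta=(\sqrt5-1)/2$. The \emph{level} $k$ of a tile is the total exponent sum of its label. Its \emph{height} is the exponent sum of $\sfb$ minus $\theta k$. A regular step raises the level by one and changes the height by $-\theta$ or $1-\theta$.

At each level $k$ there is exactly one possible height $y_k$ in $(-\frac12,\frac12)$. The points $(k,y_k)$ form a path with regular steps, which spells a Sturmian word. This word is the cutting sequence of a leaf of the minimal lamination $\lambda\subset S$ in the homology direction $(1-\theta)\sfa+\theta\sfb$; see \cite{Series}. Let $x$ be tangent to this leaf. We normalize so that the line $Ao$ passes through tiles of levels and heights $(k,y_k)$.

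\begin{lemma}\label{lem:calibrate}
There are $\varphi$, vanishing on $\Gamma$, and a function $\tau$ as in \S\ref{subsec:slack} that is invariant under folding, whose calibrated lines are exactly the lifts of the leaves of $\lambda$ and of its mirror image.
\end{lemma}

\begin{proof}
Let $\varphi$ be a functional on $H_1(S;\R)$, of dual stable norm one, that attains its norm in the direction $(1-\theta)\sfa+\theta\sfb$. Define $\tau$ on the universal cover of $S$ by the formula of \S\ref{subsec:slack}, and pull it back by folding.

A shortest multi-curve in a homology class is simple. So the stable norm of a primitive class is the length of the simple closed geodesic in that class; compare \cite{MR}. As the direction of the class tends to ours, the slack per unit length of this geodesic tends to zero. Taking limits of long segments with small slack shows that a leaf of $\lambda$ is calibrated. By minimality, all leaves are.

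A calibrated line cannot cross $\partial S$, since its fold would have a corner. It cannot equal $\partial S$ or spiral onto it, since $\varphi(\partial S)=0$. So, up to reflection, any other calibrated line lies in $S\setminus\lambda$ and is simple. This region is an annulus, bounded by $\partial S$ and by two leaves that form one backward and one forward spike. The line must run from the backward spike to the forward one. The only simple geodesics doing so are the two boundary leaves.
\end{proof}

In particular $x$ is quasi-minimizing, and $\omega(x)$ is the oriented lamination $\lambda$. This proves part (1) of Theorem \ref{thm:three}.

\subsection{A conserved quantity}
Fix $R>1$. From now on, the constants $c_1,c_2,\ldots>0$ and all implied constants may depend on $R$.

Let $\gamma\in\Gamma$ with $\gamma\e=(\xi,\eta)^T$ and $|\gamma\e|\le R$, and let $\sigma_\gamma$ be the geodesic from $0$ to $\gamma\infty$. We have $\xi\neq0$, because a forward end of a calibrated line cannot be asymptotic to a backward end of one. The lower triangular element of $\gamma N$ is a frame on $\sigma_\gamma$. Its orbit is asymptotic to $\gamma a_t$ as $t\to+\infty$, and to $a_{t+2\log|\xi|}$ as $t\to-\infty$. As $\varphi(\gamma)=0$,
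\begin{equation}\label{eq:slackxi}
\text{the slack of $\sigma_\gamma$ equals $2\log|\xi|$.}
\end{equation}
Thus $1\le|\xi|\le R$, and $\sigma_\gamma$ passes within bounded distance of $o$.

Define the \emph{cost} of a tile of level $k$ and height $y$ to be $y^2-y_k^2\ge0$. The tile \emph{deviates} if $y\ne y_k$. Since $y-y_k\in\Z$, a deviating tile has cost at least $2\ep(k)$, where
\[
\ep(k)=\tfrac12-|y_k|=\dist(\theta k,\tfrac12+\Z).
\]

\begin{lemma}\label{lem:budget}
The number of irregular steps of $\sigma_\gamma$, the heights of its tiles, and the total cost of its tiles are bounded in terms of $R$.
\end{lemma}

\begin{proof}
By compactness, a sufficiently long segment with sufficiently small slack is close, near its midpoint, to a calibrated line. By Lemma \ref{lem:calibrate}, it makes only regular steps there. So \eqref{eq:slackxi} bounds the number $m$ of irregular steps.

Consider the square lattice $\FF/\FF_2$. Give each edge the weight $y^2$, where $y$ is the height of its endpoint of larger level. For $w\in\FF_2$, let $I_w(P)$ be the signed sum of the weights along the loop spelled by $w$ from the lattice point $P$. The function $I_w$ is additive in $w$, and conjugating $w$ translates it. For $w=\sfa\sfb\sfa^{-1}\sfb^{-1}$ and $P$ of height $y$, it equals $(y-\theta)^2-(y+1-\theta)^2$, which is affine in $P$. Hence $I_w$ is affine for all $w\in\FF_2$, constant for $w\in\FF_3$, and zero for $w\in\FF_4$.

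The lattice paths of $\sigma_\gamma$ and of $x$ agree in the far past and the far future, and they differ by a loop in $\FF_4$. The signed sum of $y^2$ along this loop vanishes. So does that of $y_k^2$, which depends only on the level. All tiles along $x$ have cost zero. Therefore, along $\sigma_\gamma$, the total cost of the tiles entered by regular steps equals the total cost of the tiles exited by the steps $\sfa^{-1}$ and $\sfb^{-1}$.

Let $H$ be the largest absolute value of a height along $\sigma_\gamma$. It follows that the total cost of all tiles is at most $2mH^2$. Heights change by less than $1$ in each step, so the total cost is also at least $\sum_{1\le i\le H}(i^2-1)$. This bounds $H$, and then the total cost.
\end{proof}

\subsection{Counting}
Since $\theta$ is badly approximable, there is $\delta\in(0,1)$ such that, for all $r\ge1$,
\begin{equation}\label{eq:separated}
\parbox{0.8\linewidth}{the points $\theta k$ mod $1$, for $k$ ranging over any $9r$ consecutive integers, are pairwise at least $2\delta/r$ apart.}
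\end{equation}
Consequently, $q$ deviating tiles in a stretch of at most $8r$ regular steps have total cost at least $c_1q(q-1)/r$.

\begin{lemma}\label{lem:cover}
The set of vectors in $\Gamma\e$ of norm at most $R$ can be covered by $e^{o(n)}$ balls of radius $O(e^{-c_2n})$, as $n\to\infty$.
\end{lemma}

\begin{proof}
Index the tiles of $\sigma_\gamma$ by $j\in\Z$. Let $p_j$ be the point of $\sigma_\gamma$ nearest to the center of the $j$-th tile. Let $s_j$ be the slack of the arc of $\sigma_\gamma$ between $p_{j-1}$ and $p_j$, taken with a minus sign if $p_j$ comes first. By \eqref{eq:slackxi}, $\sum s_j=2\log|\xi|$.

Two geodesics that cross the same tiles for $r$ steps on either side of a given tile are exponentially close there. So the cutting sequence within $r$ steps of $j$ determines $s_j$ up to an error $O(e^{-c_3r})$.

\medskip\noindent\emph{Step 1: discarding the light part.}
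Call a tile \emph{$r$-heavy} if it is adjacent to an irregular step or has cost at least $\delta/r$. By Lemma \ref{lem:budget} there are $O(r)$ such tiles.

Suppose that no $r$-heavy tile lies within $r$ steps of $j$. A deviating tile in this range has $\ep(k)<\delta/2r$ and height $\pm(\frac12+\ep(k))$. By \eqref{eq:separated}, all other tiles in the range then have $\ep>3\delta/2r$ and do not deviate. So in every case the heights in the range lie in an open interval of length less than $1$. Since the $y_k$ are dense in $(-\frac12,\frac12)$, this part of the cutting sequence occurs along $x$. As $x$ is calibrated, $|s_j|=O(e^{-c_3r})$.

Now consider the indices $j$ with no $n$-heavy tile within $n$ steps. For each of them take the largest $r\ge n$ for which there is no $r$-heavy tile within $r$ steps; if there is no largest one, then $s_j=0$. Each value of $r$ arises from $O(r^2)$ indices, because an $(r+1)$-heavy tile lies within $r+1$ steps. The sum of $|s_j|$ over all these indices is therefore
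\[
O\Bigl(\sum_{r\ge n}r^2e^{-c_3r}\Bigr)=O(e^{-c_2n}),\qquad c_2=c_3/2 .
\]

\medskip\noindent\emph{Step 2: types.}
Choose a maximal set of $n$-heavy tiles that are pairwise more than $n$ steps apart, and call them \emph{anchors}. Assign each index within $2n$ steps of an anchor to the nearest anchor, breaking ties to the left. There are $O(n^2)$ assigned indices, and Step 1 applies to all the others.

The \emph{window} of an anchor consists of the tiles within $4n$ steps of it. Its \emph{type} is the cutting sequence of the window, together with the positions of the anchors in it. The type determines the set of assigned indices, and it determines each corresponding $s_j$ up to $O(e^{-c_3n})$. So the multiset of types determines $2\log|\xi|$ up to $O(e^{-c_2n})$. We will show that there are $e^{o(n)}$ possible multisets.

A stretch of at most $8n$ regular steps has bounded total cost, so it has $O(\sqrt n)$ deviating tiles. It is described by a subword of the Sturmian word, for which there are $O(n)$ choices, and by the positions and bounded sizes of the deviations. There are boundedly many irregular steps. Hence
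\begin{equation}\label{eq:crude}
\parbox{0.8\linewidth}{there are $e^{O(\sqrt n\log n)}$ possible cutting sequences of $8n$ consecutive steps, and as many possible types.}
\end{equation}
Only boundedly many windows contain an irregular step, so \eqref{eq:crude} takes care of them.

\medskip\noindent\emph{Step 3: regular windows.}
In any other window the anchor deviates. Let the \emph{weight} of the window be $w=\lceil n\cdot(\text{total cost of the window})\rceil\geq1$. Each tile lies in at most nine windows and there are $O(n)$ anchors. So the weights have sum at most $c_4n$.

Consider a window of weight at most $w$, whose anchor has level $k$. It has $O(\sqrt w)$ deviating tiles, and each of them has $\ep\le w/2n$. The offset $i$ of such a tile from the anchor satisfies $\dist(\theta i,\Z)\le w/n$. By \eqref{eq:separated}, this leaves $O(w)$ possible offsets.

The underlying subword of the Sturmian word is determined by the position of $\theta k$ relative to the points $\frac12-\theta i$ mod $1$, for $|i|\le4n$. Since $\theta k$ lies in a fixed arc of length $w/n$, there are $O(w)$ possibilities for it. The other anchors are among the deviating tiles. Altogether, the number of types of weight at most $w$ is at most
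\[
\nu(w)=(c_5w)^{c_5\sqrt w},
\]
and this bound does not depend on $n$.

For any $z\in(0,1)$, the number of multisets of types with total weight at most $c_4n$ is at most
\[
z^{-c_4n}\prod_{w\ge1}(1-z^w)^{-\nu(w)} .
\]
The product converges because $\nu$ grows subexponentially. Taking $z$ close to $1$ shows that the count is $e^{o(n)}$.

\medskip
We have determined $|\xi|$ to precision $O(e^{-c_2n})$ up to $e^{o(n)}$ choices. The direction of $\gamma\e$ is the endpoint of $\sigma_\gamma$. It is determined to the same precision by a tile of $\sigma_\gamma$ at bounded distance from $o$ and by the $n$ steps that follow it. By \eqref{eq:crude}, this gives a further $e^{o(n)}$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Part (1) was proved above. By Lemma \ref{lem:cover}, bounded subsets of $\cO$ have box dimension zero. So $\dim\overline{xN}=1$ by \eqref{eq:dim}, and $\cO$ contains no line segment. This is part (3).

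For part (2), suppose that $\cO$ is countable. Then so is $\ZZ_x$. Apply Lemma \ref{lem:insert} to the constant sequence. It shows that, for each $\gamma\in\Gamma$, the quantity
\[
(k^{-1}\gamma k)_{11}=\operatorname{tr}(\gamma\,k\Pi k^{-1})
\]
takes countably many values as $\Gamma_0k$ ranges over $\omega(x)$. The group $\Gamma$ is non-elementary, so four of its elements span the $2\times2$ matrices. The four corresponding traces determine the projection $k\Pi k^{-1}$, and hence the line $kAo$. Thus $\omega(x)$ has countably many leaves, contradicting (1).

So $\cO$ is uncountable. Each horocycle corresponds to a countable $\Gamma$-orbit in $\cO$, and part (2) follows.
\end{proof}

\end{document}
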